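\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gL}{\Lambda}
\newcommand{\ga}{\alpha}
\newcommand{\gs}{\sigma}
\newcommand{\gee}{\varepsilon}
\newcommand{\gph}{\varphi}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{A short proof of Naoi's theorem on Demazure crystals and perfect Kirillov-Reshetikhin crystals with various levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naoi identified a tensor product of perfect Kirillov-Reshetikhin crystals of arbitrary levels, tensored with a highest weight element, with a generalized Demazure crystal. He proved that the energy function becomes the negative of the affine degree, up to an explicit constant. We give a simpler proof of this theorem. After the energy is written as a sum with one term for each tensor factor, the comparison of the gradings reduces to a single value of the combinatorial $R$-matrix, which we find by a counting argument independent of the type.
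\end{abstract}

\section{Introduction}

Let $\fg$ be an affine Kac-Moody Lie algebra of nonexceptional type. Kashiwara's theory of crystal bases \cite{Kas91} attaches to $\fg$ two families of finite colored graphs. The Demazure crystals $B_w(\gL)$ are subsets of the highest weight crystals $B(\gL)$ \cite{Kas93}, and are graded by the degree operator $d$. The Kirillov-Reshetikhin (KR) crystals $B^{r,\ell}$ come from finite-dimensional modules, on which $d$ does not act. Their tensor products are graded instead by the energy function $D$, which is built from the combinatorial $R$-matrix $\gs$ and the local energy function $H$.

The two families are closely related. Building on \cite{FSS}, Schilling and Tingley \cite{ST} identified a tensor product of perfect KR crystals of one common level with a Demazure crystal, and matched the two gradings. Naoi \cite{N} extended this to arbitrary levels, where one obtains a generalized Demazure crystal in the sense of \cite{LLM}. His theorem expresses one-dimensional sums by Demazure operators, and is a main step in his proof of the $X=M$ conjecture in types $A_n^{(1)}$ and $D_n^{(1)}$ \cite{NXM}. The purpose of this article is to give it a simpler proof.

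The statement needs a little notation. Let $x=s_{i_k}\cdots s_{i_1}\tau$ be a reduced expression in the extended affine Weyl group, where $\tau$ is a Dynkin automorphism. For a subset $S$ of a crystal, $\cF_x(S)$ is obtained by twisting $S$ by $\tau$ and then applying arbitrary powers of $f_{i_1},\dots,f_{i_k}$ in turn. Let $u_\gL\in B(\gL)$ be the highest weight element, and $t_\mu$ the translation by $\mu$. The crystal $B^{r,c_r\ell}$ is perfect of level $\ell$. The remaining symbols are recalled in Section \ref{sec:notation}.

\begin{Thm}[{\cite[Theorem 7.1]{N}}]\label{Thm:intro}
Let $B=B^{r_p,c_{r_p}\ell_p}\otimes\cdots\otimes B^{r_1,c_{r_1}\ell_1}$ with $\ell_1\le\cdots\le\ell_p$. Put $\ell_0=0$, $\ell^j=\ell_j-\ell_{j-1}$ and $\mu_j=c_{r_j}w_0(\varpi_{r_j})$. There is an isomorphism of full subgraphs
\[
\Psi_B\colon u_{\ell_p\gL_0}\otimes B\xrightarrow{\sim}
\cF_{t_{\mu_p}}\Big(u_{\ell^p\gL_0}\otimes\cdots\otimes\cF_{t_{\mu_2}}\big(u_{\ell^2\gL_0}\otimes\cF_{t_{\mu_1}}(u_{\ell^1\gL_0})\big)\cdots\Big)
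\]
such that, for all $b\in B$,
\[
D(b)=-\langle\wt\Psi_B(u_{\ell_p\gL_0}\otimes b),d\rangle+C_B,
\qquad C_B=\sum_{j=1}^p\ell^j\langle t_{\mu_p+\cdots+\mu_j}(\gL_0),d\rangle .
\]
\end{Thm}

The hard part is the grading. It is easy to see that the gradings agree up to a constant on each connected component (cf.\ \cite[Section 8]{ST}). For unequal levels there are in general many components, and their constants must be compared. Naoi does this in four steps \cite[Lemmas 7.5--7.8]{N}. He determines how $H$ changes under Dynkin automorphisms. He computes $\gs$ on the level-restricted highest weight elements of a twofold product, using the multiplicity freeness of the classical decomposition of a KR crystal and the type-by-type list of associated automorphisms. He computes $H$ on the same elements, following \cite{OSS2}. Finally he inserts these results in the double sum formula for $D$. We know of no other proof; the later extensions \cite{LS,Bl} refer to \cite{N} for this point.

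Our proof replaces these four steps. For $b=b_p\otimes\cdots\otimes b_1$, with $b_k$ in the factor $B_k$ of level $\ell_k$, we write
\begin{equation}\label{eq:intro}
D(b)=\sum_{k=1}^pH\big(m'_k\otimes(b_p\otimes\cdots\otimes b_k)\big)+\text{constant},
\end{equation}
where $m'_k\in B_k$ is the element with $\gph(m'_k)=\ell_k\gL_0$. The $k$-th term is the energy collected by $m'_k$ as $\gs$ moves it through $b_p,\dots,b_k$. If $u_{\ell_p\gL_0}\otimes b$ is of highest weight, then $b_p$ is one fixed element. We show that after passing this element, $m'_k$ turns into its counterpart for another special node (Lemma \ref{Lem:key}). What is left of \eqref{eq:intro} is a sum of the same shape with $p-1$ factors, and induction finishes the proof.

Thus no value of $H$ is computed, and $H$ is never twisted by an automorphism. We use neither the classical decompositions, nor the list of associated automorphisms, nor the combinatorial excellent filtration theorem. Besides standard facts on crystals, we quote perfectness, the Dynkin symmetry of KR crystals, and the ungraded Demazure theorem for a \emph{single} KR crystal. All three are also inputs of \cite{N}.

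Several ideas come from earlier work. The map $\Psi_B$ and the identification of its image are Naoi's, and we present the map as a strict embedding, as Blasiak does \cite{Bl}. Formula \eqref{eq:intro} is a consequence of the Yang-Baxter identities for $H$ in \cite[Section 2]{OSS1}, and its terms resemble the energies of carriers in box-ball systems \cite{FOY}. Lemma \ref{Lem:key} is one instance of a description of $\gs$ on minimal elements which is known in type $A$ \cite{SS} and taken as a hypothesis in \cite{OSS2}; \cite[Lemma 7.6]{N} gives other instances. Our proof of it uses a set modeled on the core of Kang and Kashiwara \cite{KK}, and counts $0$-arrows along a closed path, a device also found in \cite[Lemma 7.7]{N}.

Sections \ref{sec:notation} and \ref{sec:crystals} fix the notation. Section \ref{sec:KR} recalls KR crystals and constructs $\Psi_B$. Section \ref{sec:energy} recalls the energy function, and Section \ref{sec:main} compares the gradings.

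\section{Notation and basics}\label{sec:notation}

Our conventions are those of \cite{N}. The algebra $\fg$ has type $A_n^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$, $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$ or $D_{n+1}^{(2)}$, with Cartan subalgebra $\fh$ and nodes $I=\{0,\dots,n\}$ labeled as in \cite{Kac}. Put $I_0=I\setminus\{0\}$. We write $\ga_i,\ga_i^\vee,\gL_i$ for the simple roots, simple coroots and fundamental weights, $\delta=\sum a_i\ga_i$ for the null root, and $K=\sum a_i^\vee\ga_i^\vee$ for the canonical central element. The degree operator satisfies $\langle\ga_i,d\rangle=\delta_{0i}$. The level of a weight $\lambda$ is $\langle\lambda,K\rangle$. The notation $\lambda\le\lambda'$ means that $\langle\lambda'-\lambda,\ga_i^\vee\rangle\ge0$ for all $i\in I$.

Let $\cl\colon\fh^*\to\fh^*/\mathbb{C}\delta$ be the projection, often left implicit. For $i\in I_0$ put $\varpi_i=\cl(\gL_i-a_i^\vee\gL_0)$ and $c_i=\max\{1,a_i/a_i^\vee\}$. Let $W=\langle s_i\mid i\in I\rangle$ be the Weyl group and $w_0$ the longest element of $\langle s_i\mid i\in I_0\rangle$. The translations $t_\mu$ for $\mu\in\bigoplus_{i\in I_0}\Z c_i\varpi_i$ \cite[(6.5.2)]{Kac} satisfy
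\begin{equation}\label{eq:translation}
t_\mu t_\nu=t_{\mu+\nu},\qquad \cl(t_\mu\lambda)=\cl(\lambda)+\langle\lambda,K\rangle\mu .
\end{equation}
Together with $W$ they generate the extended affine Weyl group $\widetilde W=W\rtimes\Sigma$, where $\pi\in\Sigma$ permutes the simple roots: $\pi(\ga_i)=\ga_{\pi(i)}$. We normalize the $\gL_i$ so that $\pi(\gL_i)=\gL_{\pi(i)}$, and abbreviate
\[
\gL_\pi=\gL_{\pi(0)}\qquad(\pi\in\Sigma).
\]
This is a fundamental weight of level one. The weight lattice $P$ consists of the $\lambda$ with all $\langle\lambda,\ga_i^\vee\rangle\in\Z$ and $\langle\lambda,d\rangle\in N^{-1}\Z$. Here the $\gL_i$ and the positive integer $N$ are chosen so that $P$ contains the $\gL_i$ and is $\widetilde W$-stable. Put $P_{\cl}=\cl(P)$.

\section{Crystals and Demazure crystals}\label{sec:crystals}

A $U_q(\fg)$-crystal has weights in $P$, and a $U_q'(\fg)$-crystal has weights in $P_{\cl}$. The former is viewed as the latter through $\cl$. In all our crystals, $\gee_i(b)$ and $\gph_i(b)$ are the numbers of times that $e_i$ and $f_i$ can be applied to $b$. With $\gee(b)=\sum\gee_i(b)\gL_i$ and $\gph(b)=\sum\gph_i(b)\gL_i$, we have $\wt(b)=\gph(b)-\gee(b)$ in $P_{\cl}$.

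On $x\otimes y$, the operator $e_i$ acts on $y$ if $\gph_i(x)<\gee_i(y)$, and $f_i$ acts on $y$ if $\gph_i(x)\le\gee_i(y)$. Otherwise they act on $x$. Hence
\begin{equation}\label{eq:tensor}
\begin{split}
\gee_i(x\otimes y)&=\gee_i(x)+\max\{0,\gee_i(y)-\gph_i(x)\},\\
\gph_i(x\otimes y)&=\gph_i(y)+\max\{0,\gph_i(x)-\gee_i(y)\}.
\end{split}
\end{equation}
In particular, $e_i(u_\gL\otimes y)$ equals $u_\gL\otimes e_iy$ if $\gee_i(y)>\langle\gL,\ga_i^\vee\rangle$, and is $0$ otherwise.

A \emph{strict embedding} is an injection which preserves weights and commutes with all $e_i$ and $f_i$. Its restriction to any subset is an isomorphism of full subgraphs onto the image, that is, a bijection preserving weights and colored arrows. For dominant $\gL,\gL'$, there is a strict embedding $B(\gL+\gL')\hookrightarrow B(\gL)\otimes B(\gL')$ with $u_{\gL+\gL'}\mapsto u_\gL\otimes u_{\gL'}$ \cite{Kas91}.

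For $\pi\in\Sigma$, the twist $\tilde\pi(B)$ of a crystal $B$ is obtained by recoloring each $i$-arrow with $\pi(i)$ and applying $\pi$ to the weights. Twisting respects tensor products and composition in $\Sigma$, and we identify $\tilde\pi B(\gL)$ with $B(\pi\gL)$.

For a subset $S$ of a crystal put $\cF_iS=\{f_i^kb\mid b\in S,\ k\ge0\}\setminus\{0\}$. Given a reduced expression $w=s_{i_k}\cdots s_{i_1}$ and $\tau\in\Sigma$, put $\cF_{w\tau}=\cF_{i_k}\cdots\cF_{i_1}\tilde\tau$. Then $\tilde\pi\cF_w=\cF_{\pi w\pi^{-1}}\tilde\pi$, with the conjugated expression on the right. The \emph{Demazure crystal} $B_w(\gL)=\cF_w\{u_\gL\}$ does not depend on the expression, and $B_w(\gL)\sqcup\{0\}$ is stable under all $e_i$ \cite{Kas93}.

\begin{Lem}[{cf.\ \cite[Lemma 5.15]{N}}]\label{Lem:F}
For a subset $S$ of a crystal and any crystal $B'$, we have $(\cF_iS)\otimes B'=\cF_i(S\otimes B')$.
\end{Lem}

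\begin{proof}
The inclusion $\supseteq$ is clear. Conversely, let $s\in S$ and apply $e_i$ to $f_i^ks\otimes b$ as long as possible. By \eqref{eq:tensor} the left factor ends at the top of its $i$-string, so at some stage it equals $s$.
\end{proof}

\section{Perfect Kirillov-Reshetikhin crystals}\label{sec:KR}

\subsection{Kirillov-Reshetikhin crystals}\label{subsec:KR}

The KR crystals $B^{r,\ell}$ ($r\in I_0$, $\ell\ge1$) are finite $U_q'(\fg)$-crystals whose weights have level zero; see \cite{OS} for their existence. Let $\cC$ be the set of their tensor products. Each $B=\bigotimes_jB^{r_j,k_j}\in\cC$ is connected and has exactly one element $u(B)$ of weight $\sum_jk_jw_0(\varpi_{r_j})$ (\cite{AK}, \cite[Proposition 3.8]{LOS}). In particular $u(B\otimes B')=u(B)\otimes u(B')$.

The crystal $A=B^{r,c_r\ell}$ is perfect of level $\ell$ \cite{FOS}. Thus for every $a\in A$ the common level of $\gee(a)$ and $\gph(a)$ is at least $\ell$. Moreover, each dominant weight of level $\ell$ in $P_{\cl}$ is taken exactly once by $\gee$ and exactly once by $\gph$. For $\pi\in\Sigma$ define $m_\pi(A),m'_\pi(A)\in A$ by
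\[
\gee\big(m_\pi(A)\big)=\ell\gL_\pi,\qquad \gph\big(m'_\pi(A)\big)=\ell\gL_\pi .
\]

\begin{Thm}[\cite{KMN,ST}]\label{Thm:ST}
Let $A=B^{r,c_r\ell}$, and write $t_{c_rw_0(\varpi_r)}=v\tau$ with $v\in W$ and $\tau\in\Sigma$. For each $\pi\in\Sigma$ there is an isomorphism of $U_q'(\fg)$-crystals
\[
\theta_\pi\colon B(\ell\gL_\pi)\otimes A\xrightarrow{\sim}B(\ell\gL_{\pi\tau})
\]
which maps $u_{\ell\gL_\pi}\otimes A$ onto $B_{\pi v\pi^{-1}}(\ell\gL_{\pi\tau})$.
\end{Thm}

For $\pi=\id$ this is the one-factor case of \cite[Theorem 6.1]{ST}. The general case is its twist by $\pi$, because $\tilde\pi(A)\cong A$ \cite[Lemma 6.5]{ST}. Since all $e_i$ annihilate $u_{\ell\gL_\pi}\otimes m_\pi(A)$, we have
\begin{equation}\label{eq:m}
\theta_\pi\big(u_{\ell\gL_\pi}\otimes m_\pi(A)\big)=u_{\ell\gL_{\pi\tau}},\qquad\text{and hence}\qquad \gph\big(m_\pi(A)\big)=\ell\gL_{\pi\tau}.
\end{equation}

\subsection{The isomorphism of full subgraphs}\label{subsec:iso}

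From now on $B,\ell_j,\ell^j,\mu_j$ are as in Theorem \ref{Thm:intro}. Put
\[
B_j=B^{r_j,c_{r_j}\ell_j},\qquad B^j=B_j\otimes\cdots\otimes B_1,\qquad u_j^\pi=u_{\ell_j\gL_\pi},
\]
and write $t_{\mu_j}=v_j\tau_j$ with $v_j\in W$ and $\tau_j\in\Sigma$. Fix any reduced expression of each $v_j$. Let $B^0=S_0=T_0$ be the trivial crystal $B(0)$, and define
\[
S_j=\cF_{t_{\mu_j}}(u_{\ell^j\gL_0}\otimes S_{j-1})\ \subseteq\ T_j=\tilde\tau_j\big(B(\ell^j\gL_0)\otimes T_{j-1}\big).
\]
Thus $T_j$ is a tensor product of highest weight $U_q(\fg)$-crystals, and $S_p$ is the target of $\Psi_B$.

For all $\pi\in\Sigma$ we define strict embeddings of $U_q'(\fg)$-crystals
\[
\Psi_j^\pi\colon B(\ell_j\gL_\pi)\otimes B^j\hookrightarrow\tilde\pi(T_j).
\]
Let $\Psi_0^\pi$ be the identity. For $j\ge1$ put $\rho=\pi\tau_j$, and let $\Psi_j^\pi$ be the composite
\begin{align*}
B(\ell_j\gL_\pi)\otimes B_j\otimes B^{j-1}&\xrightarrow{\theta_\pi\otimes1}B(\ell_j\gL_\rho)\otimes B^{j-1}\\
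&\hookrightarrow B(\ell^j\gL_\rho)\otimes B(\ell_{j-1}\gL_\rho)\otimes B^{j-1}\\
&\xrightarrow{1\otimes\Psi_{j-1}^\rho}B(\ell^j\gL_\rho)\otimes\tilde\rho(T_{j-1})=\tilde\pi(T_j).
\end{align*}
By \eqref{eq:m}, for $b'\in B^{j-1}$ we have
\begin{equation}\label{eq:Psi}
\Psi_j^\pi\big(u_j^\pi\otimes m_\pi(B_j)\otimes b'\big)=u_{\ell^j\gL_\rho}\otimes\Psi_{j-1}^\rho(u_{j-1}^\rho\otimes b').
\end{equation}
Let $\Psi_B$ be the restriction of $\Psi_p^{\id}$ to $u_{\ell_p\gL_0}\otimes B$.

\begin{Prop}\label{Prop:iso}
{\normalfont(i)} We have $\Psi_j^\pi(u_j^\pi\otimes B^j)=\tilde\pi(S_j)$. In particular, $S_j$ is independent of the reduced expressions.

{\normalfont(ii)} The element $\Psi_B\big(u_{\ell_p\gL_0}\otimes u(B)\big)$ has weight $\lambda=\sum_{j=1}^p\ell^j\,t_{\mu_p+\cdots+\mu_j}(\gL_0)$.
\end{Prop}

\begin{proof}
(i) Theorem \ref{Thm:ST} and Lemma \ref{Lem:F} give
\[
u_j^\pi\otimes B^j=\cF_{\pi v_j\pi^{-1}}\big(u_j^\pi\otimes m_\pi(B_j)\otimes B^{j-1}\big).
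\]
By \eqref{eq:Psi} and induction on $j$, the image of this set is
\[
\cF_{\pi v_j\pi^{-1}}\,\tilde\pi\tilde\tau_j(u_{\ell^j\gL_0}\otimes S_{j-1})=\tilde\pi(S_j).
\]

(ii) Let $v_j=s_{i_k}\cdots s_{i_1}$ be the chosen expression, and put $Y_q=\cF_{i_q}\cdots\cF_{i_1}\tilde\tau_j(u_{\ell^j\gL_0}\otimes S_{j-1})$. As in (i), $Y_q$ is the image of $B_{s_{i_q}\cdots s_{i_1}}(\ell_j\gL_{\tau_j})\otimes B^{j-1}$ under a strict embedding, so $Y_q\sqcup\{0\}$ is stable under all $e_i$. For $q\ge1$ it follows that $Y_q$ is a union of $i_q$-strings containing $Y_{q-1}$, whence $\wt(Y_q)\supseteq s_{i_q}\wt(Y_{q-1})$. Therefore
\[
\wt(S_j)\supseteq t_{\mu_j}\big(\ell^j\gL_0+\wt(S_{j-1})\big),
\]
and by induction $\lambda=\wt\Psi_B(u_{\ell_p\gL_0}\otimes b)$ for some $b\in B$. By \eqref{eq:translation} we have $\cl(\lambda)=\ell_p\gL_0+\sum_j\ell_j\mu_j$. So $b$ has weight $\sum_j\ell_j\mu_j$, which forces $b=u(B)$.
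\end{proof}

\section{Energy function}\label{sec:energy}

When an operator $e_i$ is applied to a tensor, we set $[z]=1$ if it changes the factor $z$, and $[z]=0$ otherwise. The usual definition of the local energy then takes the following form.

\begin{Prop}[{\cite[Section 4]{KMN}, \cite[Section 2]{OSS1}}]\label{Prop:H}
For $X,Y\in\cC$ there is a unique isomorphism $\gs=\gs_{X,Y}\colon X\otimes Y\to Y\otimes X$. There is also a unique function $H=H_{X,Y}\colon X\otimes Y\to\Z$ which vanishes at $u(X\otimes Y)$ and satisfies
\begin{equation}\label{eq:H}
H\big(e_i(x\otimes y)\big)-H(x\otimes y)=\delta_{0i}\big([x]-[\tilde x]\big)=\delta_{0i}\big([\tilde y]-[y]\big)
\end{equation}
whenever $e_i(x\otimes y)\ne0$, where $\gs(x\otimes y)=\tilde y\otimes\tilde x$.
\end{Prop}

The same expressions give the change of $H(x\otimes y)$ when $e_i$ is applied to a longer tensor in which $x,y$ are adjacent: if $e_i$ acts elsewhere, all four brackets vanish. Note also that $\gs\big(u(X\otimes Y)\big)=u(Y\otimes X)$, by weights.

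The \emph{energy function} of a perfect KR crystal $C$ is
\[
D_C(y)=H\big(m'_{\id}(C)\otimes y\big)-H\big(m'_{\id}(C)\otimes u(C)\big).
\]
It is extended to tensor products by
\begin{equation}\label{eq:D}
D_{X\otimes Y}(x\otimes y)=D_X(x)+D_Y(\tilde y)+H(x\otimes y),
\end{equation}
with $\tilde y$ as above. The result does not depend on the bracketing \cite[Proposition 2.13]{OSS1}, and $D=D_B$ vanishes at $u(B)$.

We need two standard identities from \cite[Section 2]{OSS1}, and include their proof.

\begin{Lem}\label{Lem:YB}
Let $C,X,Y\in\cC$ and $c\otimes x\otimes y\in C\otimes X\otimes Y$. Let $\tilde c$ be the $C$-factor of $\gs(c\otimes x)$, and $\tilde y$ the $Y$-factor of $\gs(x\otimes y)$.

{\normalfont(i)} We have $H_{C,X\otimes Y}(c\otimes x\otimes y)=H(c\otimes x)+H(\tilde c\otimes y)$.

{\normalfont(ii)} If $Y=C$, then the last factor of $\gs_{C,X\otimes C}(c\otimes x\otimes y)$ is $y$, and
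\[
H_{C,X\otimes C}(c\otimes x\otimes y)=H(c\otimes\tilde y)+H(x\otimes y).
\]
\end{Lem}

\begin{proof}
By uniqueness, $\gs_{C,X\otimes Y}=(1\otimes\gs_{C,Y})(\gs_{C,X}\otimes1)$ and $\gs_{C,C}=\id$. So the last factor $\hat c\in C$ of $\gs_{C,X\otimes Y}(c\otimes x\otimes y)$ equals $y$ when $Y=C$. Under $e_0$, the right hand sides in (i) and (ii) change by
\[
([c]-[\tilde c])+([\tilde c]-[\hat c])\qquad\text{and}\qquad([c]-[\tilde y])+([\tilde y]-[y])
\]
respectively, that is, by $[c]-[\hat c]$. They are unchanged by the other $e_i$ and vanish at $u(C\otimes X\otimes Y)$. These properties characterize $H_{C,X\otimes Y}$.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Statement}

For $\pi\in\Sigma$ and $b=b_j\otimes\cdots\otimes b_1\in B^j$, define
\begin{equation}\label{eq:E}
E_j^\pi(b)=\sum_{k=1}^jH_{B_k,\,B_j\otimes\cdots\otimes B_k}\big(m'_\pi(B_k)\otimes(b_j\otimes\cdots\otimes b_k)\big).
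\end{equation}
Only the elements $m'_\pi(B_k)$ depend on $\pi$. The local energy is always taken with respect to the node $0$.

\begin{Thm}\label{Thm:main}
{\normalfont(i)} The function $D-E_p^{\id}$ is constant on $B$.

{\normalfont(ii)} For all $0\le j\le p$ and $\pi\in\Sigma$, the function
\[
G_j^\pi(b)=E_j^\pi(b)+\big\langle\wt\Psi_j^\pi(u_j^\pi\otimes b),d\big\rangle
\]
is constant on $B^j$.
\end{Thm}

Theorem \ref{Thm:intro} follows at once. By Proposition \ref{Prop:iso} (i), $\Psi_B$ is an isomorphism of full subgraphs onto $S_p$. By Theorem \ref{Thm:main}, the sum $D(b)+\langle\wt\Psi_B(u_{\ell_p\gL_0}\otimes b),d\rangle$ is independent of $b$. By Proposition \ref{Prop:iso} (ii), its value at $b=u(B)$ is $C_B$, which in particular lies in $N^{-1}\Z$.

\subsection{Proof of the main theorem}

The next lemma gives the one value of $\gs$ that we need.

\begin{Lem}\label{Lem:key}
Let $A$, $\ell$ and $\tau$ be as in Theorem \ref{Thm:ST}, and let $C$ be a perfect KR crystal of level $k\le\ell$. For every $\pi\in\Sigma$ we have
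\[
\gs\big(m'_\pi(C)\otimes m_\pi(A)\big)\in A\otimes m'_{\pi\tau}(C).
\]
\end{Lem}

\begin{proof}
Put $c=m'_\pi(C)$, $a=m_\pi(A)$ and $\gs(c\otimes a)=\tilde a\otimes\tilde c$. Since $\gph(c)\le\gee(a)$, equations \eqref{eq:tensor} and \eqref{eq:m} give
\[
\gph(\tilde c)\le\gph(\tilde a\otimes\tilde c)=\gph(c\otimes a)=\gph(a)=\ell\gL_{\pi\tau}.
\]
Thus $\gph(\tilde c)=k'\gL_{\pi\tau}$ for some $k'$, and $k'\ge k$ because $C$ has level $k$. It remains to prove $k'\le k$.

For $z\in c\otimes A$, call the step $z\mapsto e_iz$ \emph{admissible} if $e_i$ acts on the factor in $A$, or equivalently if $\gee_i(z)>\gee_i(c)$. Let $Z\subseteq c\otimes A$ consist of $c\otimes a$ and all elements reached from it by admissible steps. We claim that
\begin{equation}\label{eq:Z}
\gs(Z)\subseteq A\otimes\tilde c .
\end{equation}

By Theorem \ref{Thm:ST} and \eqref{eq:m}, any element $u_{\ell\gL_\pi}\otimes y$ with $y\in A$ is raised to $u_{\ell\gL_\pi}\otimes a$ by some sequence of $e_i$'s. As $\gph(c)\le\ell\gL_\pi$, the same sequence leads from $c\otimes y$ to $c\otimes a$ by admissible steps. So each $z\in Z$ lies on a closed admissible path through $c\otimes a$. Apply $\gs$ to this path, and consider the steps that change the factor in $C$. They form a closed path of $e_i$'s in $C$. By \eqref{eq:H}, the total change of $H$, which is zero, equals minus the number of $e_0$'s among these steps. So all their colors lie in $I_0$. Since the $\cl(\ga_i)$ with $i\in I_0$ are linearly independent, there are no such steps at all. This proves \eqref{eq:Z}.

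By \eqref{eq:Z} and \eqref{eq:tensor}, every $z\in Z$ satisfies $\gee(z)\ge\gee(c)$ and $\gph(z)\ge\gph(\tilde c)$. Consider an $i$-string which meets $Z$, and let $z$ be its lowest element in $Z$. The intersection is then $\{z,e_iz,\dots,e_i^hz\}$, where $h=\gee_i(z)-\gee_i(c)$. On these elements $\gee_i-\gee_i(c)$ takes the values $h,\dots,1,0$, while $\gph_i-\gph_i(\tilde c)$ is at least $0,1,\dots,h$ respectively. Summing over the $i$-strings for each $i$, we obtain
\[
\sum_{z\in Z}\big(\gee(z)-\gee(c)\big)\le\sum_{z\in Z}\big(\gph(z)-\gph(\tilde c)\big).
\]
Now take levels. The weights $\gee(z)$ and $\gph(z)$ have the same level, while $\gee(c)$ and $\gph(\tilde c)$ have levels $k$ and $k'$. Hence $-k\,|Z|\le-k'\,|Z|$, that is, $k'\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
(i) The term $k=p$ of $E_p^{\id}(b)$ is $D(b_p)$ up to a constant. For $k<p$, Lemma \ref{Lem:YB} (ii) with $c=m'_{\id}(B_k)$ and \eqref{eq:D} show that the $k$-th term is
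\[
D(b_p\otimes\cdots\otimes b_k)-D(b_p\otimes\cdots\otimes b_{k+1})
\]
up to a constant. The sum telescopes to $D(b)$.

(ii) We use induction on $j$, for all $\pi$ at once. The case $j=0$ is trivial, so let $j\ge1$. We first show that
\begin{equation}\label{eq:step}
G_j^\pi(e_ib)=G_j^\pi(b)\qquad\text{if }e_i(u_j^\pi\otimes b)\ne0 .
\end{equation}
Let $b_h$ be the factor changed by $e_i$. The terms of \eqref{eq:E} with $k>h$ are unaffected. For $k\le h$ put $x=b_j\otimes\cdots\otimes b_k$. Then $e_i(u_j^\pi\otimes x)=u_j^\pi\otimes e_ix\ne0$, and so
\[
\gee_i(x)>\langle\ell_j\gL_\pi,\ga_i^\vee\rangle\ge\gph_i\big(m'_\pi(B_k)\big).
\]
Hence $e_i\big(m'_\pi(B_k)\otimes x\big)=m'_\pi(B_k)\otimes e_ix$. The last factor of $\gs\big(m'_\pi(B_k)\otimes x\big)$ is $b_k$, by Lemma \ref{Lem:YB} (ii) if $k<j$ and because $\gs=\id$ if $k=j$. By \eqref{eq:H}, the $k$-th term therefore changes by $-\delta_{0i}[b_k]=-\delta_{0i}\delta_{kh}$. Thus $E_j^\pi$ drops by $\delta_{0i}$, while the degree rises by $\langle\ga_i,d\rangle=\delta_{0i}$. This proves \eqref{eq:step}.

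The element $u_j^\pi\otimes b$ can be raised only finitely many times, since $\Psi_j^\pi$ maps it into a tensor product of highest weight crystals. By \eqref{eq:step}, it therefore suffices to show that $G_j^\pi$ is constant on the elements $b$ with $\gee(b)\le\ell_j\gL_\pi$. Such an element has $\gee(b_j)\le\ell_j\gL_\pi$, and equality holds because $B_j$ has level $\ell_j$. So $b=m_\pi(B_j)\otimes b'$ with $b'\in B^{j-1}$.

Put $\rho=\pi\tau_j$. The term $k=j$ of $E_j^\pi(b)$ does not depend on $b'$. For $k<j$, Lemma \ref{Lem:YB} (i) and Lemma \ref{Lem:key} show that the $k$-th term is
\[
H\big(m'_\pi(B_k)\otimes m_\pi(B_j)\big)+H\big(m'_\rho(B_k)\otimes(b_{j-1}\otimes\cdots\otimes b_k)\big).
\]
The first summand does not depend on $b'$, and the second is the $k$-th term of $E_{j-1}^\rho(b')$. Together with \eqref{eq:Psi}, this shows that $G_j^\pi\big(m_\pi(B_j)\otimes b'\big)-G_{j-1}^\rho(b')$ is independent of $b'$. Since $G_{j-1}^\rho$ is constant by induction, the proof is complete.
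\end{proof}

\begin{Rem}
The type of $\fg$ enters only through the results quoted in Subsection \ref{subsec:KR} and Section \ref{sec:energy}. The same proof therefore applies in an exceptional type to any KR crystals for which those results are available.
\end{Rem}

\end{document}
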